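\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cM{\mathcal{M}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\dla{\la\!\la}
\newcommand\dra{\ra\!\ra}
\newcommand\he{\tfrac{\eta}{2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\renewcommand{\arraystretch}{1.3}

\title{A short proof of the fusion law\\ for double axes in Matsuo algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Matsuo algebra is a commutative algebra with a basis of idempotents indexed
by a normal set of $3$-transpositions. Galt, Joshi, Mamontov, Shpectorov and
Staroletov proved that the sum of two orthogonal basis idempotents obeys the
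fusion law of Monster type $(2\eta,\eta)$. We derive this theorem directly from
the definition of the algebra, using one identity and the grading by two
commuting involutions. The same identity gives a short proof of their
classification of the primitive subalgebras generated by two single or double
axes.
\end{abstract}

\section{Introduction}

An axis in a commutative algebra is an idempotent whose multiplication operator
is diagonalizable and whose eigenvectors multiply according to a given table,
the fusion law. Hall, Rehren and Shpectorov \cite{hrs,hrs1} began the general
study of algebras generated by axes, building on Ivanov's Majorana algebras
\cite{i}. The central example of a fusion law is the Monster type law
$\cM(\alpha,\beta)$ of Table~\ref{law}, which holds in the Griess algebra with
$(\alpha,\beta)=(\frac14,\frac1{32})$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
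\hline
$\ast$&$1$&$0$&$\alpha$&$\beta$\\
\hline\hline
$1$&$1$&&$\alpha$&$\beta$\\
\hline
$0$&&$0$&$\alpha$&$\beta$\\
\hline
$\alpha$&$\alpha$&$\alpha$&$1,0$&$\beta$\\
\hline
$\beta$&$\beta$&$\beta$&$\beta$&$1,0,\alpha$\\
\hline
\end{tabular}
\caption{The law $\cM(\alpha,\beta)$}\label{law}
\end{table}

Many further algebras with such a law have been found inside Matsuo algebras
\cite{m,hrs1}. Let $(G,D)$ be a $3$-transposition group, finite or infinite,
let $\F$ be a field of characteristic other than $2$, and let
$\eta\in\F\setminus\{0,1\}$. The corresponding Matsuo algebra $M$ has basis $D$
(see Section~\ref{Matsuo}). The elements of $D$ are called \emph{single axes},
and the sum of two distinct commuting elements of $D$ is called a \emph{double
axis}. The following theorem appeared in Joshi's thesis \cite{j} and as
Theorem~1.1 of the paper \cite{gjmss} by Galt, Joshi, Mamontov, Shpectorov and
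Staroletov. All the constructions of that paper rest on it.

\begin{theorem}\label{main}
Let $\eta\neq\frac12$. Then every double axis $x=a+b$ of $M$ is an axis for the
fusion law $\cM(2\eta,\eta)$.
\end{theorem}

The proof in \cite{gjmss} takes the fusion law of single axes as known. It
splits $M$ into the nine joint eigenspaces of multiplication by $a$ and by $b$,
shows that three of them vanish, proves a lemma on intersections of sums of
eigenspaces, and then verifies ten cells of the table one at a time. The later
accounts that we have seen either quote the result \cite{mst,gsh} or work with
the same decomposition \cite[Section~2.5]{mm}.

We decompose $M$ under \emph{conjugation} by $a$ and $b$ instead. These are
commuting involutive automorphisms, so the decomposition exists and is a
grading for formal reasons. The identity
\[
a\cdot u=(a,u)a+\he(u-u^a)
\]
then gives the eigenspaces of $x$. The grading accounts for the last two rows
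and columns of the table at once, and the remaining corner takes three lines.
No earlier result is needed, not even the fusion law of single axes.

The identity also simplifies the proof of the next result of \cite{gjmss}, its
Theorem~1.2. The algebras in the statement are defined in
Section~\ref{2-generated}.

\begin{theorem}\label{two}
Let $\eta\neq\frac12$, and let $A\subseteq M$ be the subalgebra generated by
two distinct axes $x$ and $y$, each single or double. If $x$ and $y$ are
primitive in $A$, then $A$ is isomorphic to $2B$, $3C(\eta)$, $3C(2\eta)$, the
$4$-dimensional algebra $Q_2(\eta)$, the $5$-dimensional algebra $4J$, or the
$8$-dimensional algebra $6J$.
\end{theorem}

The original argument finds the $3$-transposition quotients of an infinite
Coxeter group, lists the points and lines of their Fischer spaces, and
multiplies in coordinates. We never identify the group, and each type of
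product comes from a single substitution. Franchi, Mainardis and Shpectorov
\cite{fms} have since classified all $2$-generated primitive algebras of type
$(2\eta,\eta)$ by a much longer, computer-assisted argument, which we do not
use. The results of \cite{gjmss} on three generators and on infinite series are
not treated here.

The ingredients of our proofs are known. The identity above is the standard
formula for the Miyamoto involution of an axis of Jordan type, solved for the
product; for this setting and for the form $(\cdot,\cdot)$, see
\cite{hrs1,hss,gs}. Elementary abelian groups of Miyamoto involutions appear
together with joint eigenspaces in \cite{gmms}, and gradings by such groups are
familiar from framed vertex operator algebras. In Section~\ref{2-generated},
the test for primitivity and the parameter $p$ come from \cite{gjmss}. The
dihedral numbering of axes and the invariance of $x\cdot y-\eta(x+y)$ are
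standard in the work following Sakuma's theorem; see, for example, \cite{fms}.
Our contribution is the shorter route through these ingredients.

Section~\ref{axial} fixes the terminology. Theorem~\ref{main} is proved in
Sections~\ref{Matsuo} and~\ref{double}, and Theorem~\ref{two} in
Section~\ref{2-generated}.

\section{Axial algebras}\label{axial}

Let $A$ be a commutative, not necessarily associative, algebra over $\F$. We
always write the algebra product with a dot. Single angular brackets denote
linear span and double ones denote the generated subalgebra. For $x\in A$, put
$A_\lambda(x)=\{u\in A\mid x\cdot u=\lambda u\}$.

\begin{definition}
Suppose that $1,0,\alpha,\beta\in\F$ are distinct. A non-zero idempotent $x$ is
an \emph{axis} for $\cM(\alpha,\beta)$ if
$A=A_1(x)\oplus A_0(x)\oplus A_\alpha(x)\oplus A_\beta(x)$ and
\[
A_\lambda(x)\cdot A_\mu(x)\subseteq\bigoplus_{\nu\in\lambda\ast\mu}A_\nu(x)
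\]
for each cell $\lambda\ast\mu$ of Table~$\ref{law}$. It is \emph{primitive} in
$A$ if $A_1(x)=\la x\ra$.
\end{definition}

Deleting $\alpha$ from the table and setting $\beta=\eta$ gives the Jordan type
law $\cJ(\eta)$. The \emph{Miyamoto involution} $\tau_x$ is the linear map that
negates $A_\beta(x)$ and fixes the other eigenspaces pointwise. The projections
onto the eigenspaces are polynomials in the operator $u\mapsto x\cdot u$. Hence
these projections, and also $\tau_x$, preserve every subalgebra containing $x$.

\section{Matsuo algebras}\label{Matsuo}

A \emph{$3$-transposition group} $(G,D)$ consists of a group $G$ and a
generating set $D$ of involutions, closed under conjugation, such that
$|cd|\leq3$ for all $c,d\in D$. We call the elements of $D$ \emph{points}.
Points $c$ and $d$ are \emph{orthogonal}, $c\perp d$, if $|cd|=2$, and
\emph{collinear}, $c\sim d$, if $|cd|=3$. In the latter case $c^d=d^c$ is the
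third point of the \emph{line} $\{c,d,c^d\}$.

\begin{definition}
The \emph{Matsuo algebra} $M$ is the vector space over $\F$ with basis $D$,
with the following commutative product and symmetric bilinear form:
\[
\begin{array}{c|ccc}
 & c=d & c\perp d & c\sim d\\
\hline
c\cdot d & c & 0 & \he(c+d-d^c)\\
(c,d) & 1 & 0 & \he
\end{array}
\]
\end{definition}

Conjugation by $g\in G$ permutes $D$. Its linear extension $u\mapsto u^g$
clearly preserves both the product and the form.

\begin{lemma}\label{identity}
For all $a\in D$ and $u,v,w\in M$,
\begin{align}
a\cdot u&=(a,u)a+\he(u-u^a),\label{single}\\
(w\cdot u,v)&=(u,w\cdot v).\label{Frobenius}
\end{align}
\end{lemma}

\begin{proof}
For $u\in D$, equation \eqref{single} restates the definition, and both sides
are linear in $u$. For \eqref{Frobenius} we may take $w=a\in D$. Then
\eqref{single} gives
\[
(a\cdot u,v)=(a,u)(a,v)+\he\bigl((u,v)-(u^a,v)\bigr),
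\]
which is symmetric in $u$ and $v$, because $(u^a,v)=(u,v^a)$.
\end{proof}

\section{Double axes}\label{double}

From now on $\eta\neq\frac12$, so that $1,0,2\eta,\eta$ are distinct. Let
$a\perp b$ and $x=a+b$. This is a non-zero idempotent, and by \eqref{single},
\begin{equation}\label{key}
x\cdot u=(a,u)a+(b,u)b+\he(2u-u^a-u^b).
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Since $a$ and $b$ are commuting involutions acting by automorphisms, $M$ is the
direct sum of the four subspaces
\[
M^{\varepsilon\delta}=\{u\in M\mid u^a=\varepsilon u,\ u^b=\delta u\},
\qquad \varepsilon,\delta\in\{+,-\},
\]
and the signs multiply when elements are multiplied. The four subspaces are
pairwise orthogonal, as conjugation preserves the form. The vectors $a$ and $b$
are orthonormal and lie in $M^{++}$, so $M^{++}=\la a,b\ra\oplus N$, where
\[
N=\{u\in M^{++}\mid (a,u)=(b,u)=0\}.
\]
By \eqref{key}, $x$ acts on $\la a,b\ra$, $N$, $M^{--}$ and
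$M^{+-}\oplus M^{-+}$ as $1$, $0$, $2\eta$ and $\eta$, respectively. These
subspaces add up to $M$, and therefore
\begin{gather*}
M_1(x)=\la a,b\ra,\qquad M_0(x)=N,\\
M_{2\eta}(x)=M^{--},\qquad M_\eta(x)=M^{+-}\oplus M^{-+}.
\end{gather*}

Every entry of the fusion law in the rows and columns of $2\eta$ and $\eta$ is
now an instance of the rule of signs, because $M_1(x)\oplus M_0(x)=M^{++}$. It
remains to multiply inside $M^{++}$. Clearly $\la a,b\ra$ is a subalgebra, and
$a\cdot N=b\cdot N=0$ by \eqref{single}. Finally, if $u,v\in N$, then
$u\cdot v\in M^{++}$ and, by \eqref{Frobenius},
$(a,u\cdot v)=(u\cdot a,v)=0$. The same holds for $b$, so $u\cdot v\in N$.
\end{proof}

The description of the eigenspaces also gives the following.

\begin{corollary}\label{Miyamoto}
The involution $\tau_x$ is conjugation by $ab$, and the component of $u\in M$
in $M_1(x)$ is $(a,u)a+(b,u)b$.\qed
\end{corollary}

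With $b$ omitted throughout, the same proof shows that each single axis is
primitive in $M$ and obeys $\cJ(\eta)$.

\section{2-Generated subalgebras}\label{2-generated}

\subsection{Setup}

We first define the algebras of Theorem~\ref{two}. The algebra $2B$ is
$\F\oplus\F$. The algebra $3C(\lambda)$ has a basis of three idempotents, with
$x\cdot y=\frac\lambda2(x+y-z)$ for each ordering $x,y,z$ of this basis. The
algebra $Q_2(\eta)$ has a basis of idempotents $s_1,s_2,d_1,d_2$, with
$s_1\cdot s_2=0$ and
\begin{equation}\label{Q}
s_i\cdot d_j=\he(2s_i+d_j-d_{3-j}),\qquad
d_1\cdot d_2=\eta(d_1+d_2-s_1-s_2).
\end{equation}
The algebra $4J$ has basis $\{x_i\mid i\in\Z/4\}\cup\{w\}$, and $6J$ has basis
$\{x_i\mid i\in\Z/6\}\cup\{u,w\}$. In both, the $x_i$ are idempotents and
\begin{equation}\label{J}
\begin{aligned}
x_i\cdot x_{i+1}&=\eta(x_i+x_{i+1})-\he w,\\
x_i\cdot w&=\eta(2x_i-x_{i-1}-x_{i+1}+w).
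\end{aligned}
\end{equation}
The other products in $4J$ are $x_i\cdot x_{i+2}=0$ and $w\cdot w=w$. Those in
$6J$ are
\begin{equation}\label{6J}
\begin{aligned}
x_i\cdot x_{i+2}&=\he(x_i+x_{i+2}-x_{i+4}),&\quad u\cdot u&=u,\\
x_i\cdot x_{i+3}&=\eta(x_i+x_{i+3}-u),& u\cdot w&=\eta u,\\
x_i\cdot u&=\eta(x_i+u-x_{i+3}),& w\cdot w&=(1+\eta)w-\eta u.
\end{aligned}
\end{equation}
The letter $J$ follows \cite{ms}. The $5$- and $8$-dimensional tables of
\cite{gjmss} are recovered by renaming $x_0,x_1,\ldots$ as $d_1,d_3,d_2,d_4$
and as $d_1,d_4,d_2,d_6,d_3,d_5$, respectively.

The \emph{support} of a vector is the set of points occurring in it with
non-zero coefficient. We need one fact about points.

\begin{lemma}\label{both}
Let $a\perp b$. A point $e$ is collinear with both $a$ and $b$ if and only if
$e\perp e^{ab}$.
\end{lemma}

\begin{proof}
Conjugating by $a$, we see that $e\perp e^{ab}$ is equivalent to
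$e^a\perp e^b$. If $e\sim a$ and $e\sim b$, then $e^a=a^e$ and $e^b=b^e$, and
these are orthogonal. If $e$ commutes with, say, $a$, then $e^a=e$ is equal to
or collinear with $e^b$.
\end{proof}

Now let $A=\dla x,y\dra$ be as in Theorem~\ref{two}. Two single axes generate
$2B$ or $3C(\eta)$ by the definition of $M$, so assume that $x=a+b$ is double.
The component of $y$ in $M_1(x)$ lies in $A$, so it is a multiple of $x$ by
primitivity. By Corollary~\ref{Miyamoto}, this means that
\begin{equation}\label{equal}
(a,y)=(b,y).
\end{equation}
As in \cite{gjmss}, we speak of type A when $y$ is single and of type B when it
is double.

\subsection{Type A}

Let $y=c$. By \eqref{equal}, either $c$ is orthogonal to both $a$ and $b$, and
then $A\cong2B$, or it is collinear with both. In the second case put
\[
s_1=c,\qquad s_2=c^{ab},\qquad d_1=x,\qquad d_2=x^c=c^a+c^b.
\]
By Lemma~\ref{both}, $s_1\perp s_2$ and $c^a\perp c^b$. Thus $c$, $c^a$, $c^b$,
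$c^{ab}$ are four distinct points, each collinear with $a$ and $b$, and our
four idempotents have disjoint supports. Since $d_2^{\,a}=d_2^{\,b}=s_1+s_2$,
formulas \eqref{single} and \eqref{key} give
\[
s_1\cdot d_1=\eta s_1+\he(d_1-d_2),\qquad
d_1\cdot d_2=\eta(d_1+d_2-s_1-s_2).
\]
In particular, $d_2,s_2\in A$. Conjugation by $c$ swaps the $d_j$ and fixes the
$s_i$, while conjugation by $ab$ does the opposite. This yields the rest of
\eqref{Q}, so $A\cong Q_2(\eta)$.

\subsection{Type B}

Let $y=c+d$. Adding and subtracting \eqref{equal} and its counterpart
$(c,x)=(d,x)$, we obtain
\begin{equation}\label{flip}
(a,c)=(b,d),\qquad (a,d)=(b,c).
\end{equation}

Suppose first that the supports of $x$ and $y$ meet, say $a=c$. Then $b\neq d$
and $(b,d)=1$, so $b\sim d$ and $\eta=2$. The point $a$ is orthogonal to the
whole line $\{b,d,b^d\}$. Hence $x$, $y$ and $z=a+b^d$ multiply as the standard
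basis of $3C(2)$, and $A\cong3C(\eta)$.

Otherwise $a,b,c,d$ are distinct. By \eqref{flip}, the number of collinear
pairs among them is $0$, $2$ or $4$. If it is $0$, then $A\cong2B$.

\medskip\noindent
{\bf Two collinear pairs.} By \eqref{flip} we may assume that these are
$a\sim c$ and $b\sim d$. As $a,c$ commute with $b,d$, each point of the line
$\{a,c,a^c\}$ is orthogonal to each point of $\{b,d,b^d\}$. So $x$, $y$ and
$a^c+b^d$ form the standard basis of a diagonal copy of $3C(\eta)$ in
$3C(\eta)\oplus3C(\eta)$, and $A\cong3C(\eta)$.

\medskip\noindent
{\bf Four collinear pairs.} Put $\rho=ab$ and $\sigma=cd$. These involutions
fix $x$ and $y$, respectively, and they preserve $A$ by
Corollary~\ref{Miyamoto}. Define double axes $x_i\in A$, $i\in\Z$, by $x_0=x$,
$x_1=y$ and $x_{i+2}=x_i^{\rho\sigma}$. Then $x_i^\rho=x_{-i}$ and
$x_i^\sigma=x_{2-i}$. Set
\[
p=|a^db^c|\in\{1,2,3\},\qquad w=x^c+x^d=y^a+y^b.
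\]
Both expressions for $w$ are the sum of the third points on the four lines. We
have
\begin{equation}\label{w}
w^a=w^b=x_{-1}+x_1,\qquad w^c=w^d=x_0+x_2,
\end{equation}
so $\rho$ and $\sigma$ fix $w$. Exchanging the r\^oles of $(a,b)$ and $(c,d)$
changes neither $p$ nor $w$, and it replaces $x_i$ by $x_{1-i}$. Combining this
exchange with $\rho$ shifts all indices by $1$. Consequently, \emph{it suffices
to prove each relation for one value of $i$}.

Both $a$ and $b$ have inner product $\eta$ with $x_{\pm1}$, and so $2\eta$ with
$w$. Substituting $x_1$ and $w$ into \eqref{key} therefore gives \eqref{J} for
$i=0$. In particular, $w\in A$. Also, by \eqref{w},
\begin{equation}\label{ww}
w\cdot w=w+2(x_0\cdot x_2)^c.
\end{equation}
It remains to compare $x_0=a+b$ with $x_2=a^\sigma+b^\sigma$. By
Lemma~\ref{both}, $a\perp a^\sigma$ and $b\perp b^\sigma$. Conjugating $a^db^c$
by $c$ and by $d$ shows that $|a^\sigma b|=|ab^\sigma|=p$.

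If $p=1$, then $x_2=x_0$ and $w=2z$, where $z=x^c$ is an idempotent. Now
\eqref{J} gives the products of $3C(2\eta)$ for $x,y,z$.

If $p=2$, then $a,b,a^\sigma,b^\sigma$ are pairwise orthogonal. Hence
$x_0\cdot x_2=0$ and $x_{-2}=x_2^\rho=x_2$, and \eqref{ww} gives $w\cdot w=w$.
These are the remaining relations of $4J$.

If $p=3$, then $x_0$ and $x_2$ fall under the case of two collinear pairs, with
lines $\{a,b^\sigma,e\}$ and $\{a^\sigma,b,e^\sigma\}$, say. Here
$x_{-2}=x_2^\rho=e+e^\sigma$ is fixed by $\sigma$, so it equals $x_4$. Thus
$x_0,x_2,x_4$ form the standard basis of $3C(\eta)$. Put $u=x_4^c=x_4^d$, an
idempotent. By \eqref{w} and \eqref{ww},
\[
u\cdot w=\bigl(x_4\cdot(x_0+x_2)\bigr)^c=\eta u,\qquad
w\cdot w=(1+\eta)w-\eta u.
\]
The last equation expresses $u$ in terms of $w$, so $u$ lies in $A$ and is
unchanged by the symmetries above. Since $e\perp e^\sigma$, Lemma~\ref{both}
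shows that $e$ and $e^\sigma$ are collinear with $c$ and $d$. So $c$ and $d$
have inner product $\eta$ with $x_4$, and hence with $u$. Now \eqref{key},
applied to the double axis $x_1=c+d$, gives
\[
x_1\cdot x_4=\eta(x_1+x_4-u),\qquad x_1\cdot u=\eta(x_1+u-x_4).
\]
This establishes \eqref{6J}.

Finally, we check that $x_0,\ldots,x_{2p-1}$, $w$ and (for $p=3$) $u$ have
disjoint supports, and so are linearly independent. Let $E$ and $O$ be the
unions of the supports of the $x_i$ with $i$ even and odd, respectively. We
have seen that $E$ consists of $2p$ points, all collinear with both $c$ and
$d$. It is a set of pairwise orthogonal points or a union of two mutually
orthogonal lines, so it contains the line through any two of its collinear
points, and none of its points is collinear with both $a$ and $b$. The
symmetric statements hold for $O$. Therefore $E\cap O=\emptyset$. The support
of $w$ and (for $p=3$) that of $u$ partition the set $E^c=O^a$ of conjugates.
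If $f\in E$ and $f^c\in E$, then the third point $c$ of their line lies in $E$,
which is false. So $E^c\cap E=\emptyset$, and symmetrically
$O^a\cap O=\emptyset$.

Hence $A\cong3C(2\eta)$, $4J$ or $6J$ for $p=1$, $2$ or $3$, respectively. This
proves Theorem~\ref{two}.\qed

\subsection{Discussion}

Primitivity was used only to obtain \eqref{equal} and \eqref{flip}. Conversely,
in each of the resulting cases the basis shows that $A\cap\la a,b\ra=\la x\ra$,
and similarly for $y$, so the generators are indeed primitive.

All six algebras occur. The first four can be seen in symmetric groups. For
$p\in\{2,3\}$, the conjugates of $(1,2)$ in $C_p\wr S_4$ are $3$-transpositions
\cite[Theorem~6]{z}. Take $a=(1,2)$, $b=(3,4)^t$, $c=(1,3)$ and $d=(2,4)$,
where $t$ generates the fourth factor of the base group. There are four
collinear pairs, and $a^\sigma b=(3,4)(3,4)^t$ has order $p$, which gives $4J$
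and $6J$.

The case $\eta=2$ at the start of type B does arise, for instance for
$x=(1,2)+(3,4)$ and $y=(1,2)+(4,5)$ in the Matsuo algebra of $S_5$. It is an
exception to Corollary~5.3 of the arXiv version of \cite{gjmss}, according to
which the two supports are disjoint. The list of algebras is not affected.

\begin{thebibliography}{99}

\bibitem{fms} C.~Franchi, M.~Mainardis and S.~Shpectorov, $2$-generated axial
algebras of Monster type $(2\beta,\beta)$, \emph{J. Algebra} {\bf 636} (2023),
123--170.

\bibitem{gjmss} A.~Galt, V.~Joshi, A.~Mamontov, S.~Shpectorov and
A.~Staroletov, Double axes and subalgebras of Monster type in Matsuo algebras,
\emph{Comm. Algebra} {\bf 49} (2021); arXiv:2004.11180.

\bibitem{gmms} I.~Gorshkov, J.~McInroy, T.~Mudziiri Shumba and S.~Shpectorov,
Automorphism groups of axial algebras, arXiv:2311.18538.

\bibitem{gsh} I.~Gorshkov and S.~Shpectorov, Axial algebras: questions and
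conjectures, arXiv:2606.30048.

\bibitem{gs} I.~Gorshkov and A.~Staroletov, On primitive $3$-generated axial
algebras of Jordan type, arXiv:2005.13791.

\bibitem{hrs} J.\,I.~Hall, F.~Rehren and S.~Shpectorov, Universal axial
algebras and a theorem of Sakuma, \emph{J. Algebra} {\bf 421} (2015), 394--424.

\bibitem{hrs1} J.\,I.~Hall, F.~Rehren and S.~Shpectorov, Primitive axial
algebras of Jordan type, \emph{J. Algebra} {\bf 437} (2015), 79--115.

\bibitem{hss} J.\,I.~Hall, Y.~Segev and S.~Shpectorov, On primitive axial
algebras of Jordan type, arXiv:1705.03492.

\bibitem{i} A.\,A.~Ivanov, \emph{The Monster Group and Majorana Involutions},
Cambridge University Press, 2009.

\bibitem{j} V.~Joshi, \emph{Axial algebras of Monster type $(2\eta,\eta)$}, PhD
thesis, University of Birmingham, 2020.

\bibitem{mst} A.~Mamontov and A.~Staroletov, Axial algebras of Monster type
$(2\eta,\eta)$ for $D$ diagrams.~I, arXiv:2212.14608.

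\bibitem{m} A.~Matsuo, $3$-transposition groups of symplectic type and vertex
operator algebras, arXiv:math/0311400.

\bibitem{mm} J.~McInroy and A.\,W.~Mir, A guide to the $2$-generated axial
algebras of Monster type, arXiv:2512.24987.

\bibitem{ms} J.~McInroy and S.~Shpectorov, From forbidden configurations to a
classification of some axial algebras of Monster type, \emph{J. Algebra}
{\bf 627} (2023), 58--105.

\bibitem{z} F.~Zara, A first step toward the classification of Fischer groups,
\emph{Geom. Dedicata} {\bf 25} (1988), 503--512.

\end{thebibliography}

\end{document}
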